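\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,theorem}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}_n}
\renewcommand{\phi}{\varphi}

\newtheorem{ethm}{Theorem}[section]
\newtheorem{ecor}[ethm]{Corollary}
\newtheorem{elem}[ethm]{Lemma}
\newtheorem{edefi}[ethm]{Definition}
\newtheorem{erem}[ethm]{Remark}
\newenvironment{eproof}{\noindent\emph{\textbf{Proof}}\\ $\lhd$~}{~$\rhd$\medskip}

\begin{document}

\title{A short proof of convergence to equilibrium in Wasserstein distance for Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolley, Gentil and Guillin proved that a Fokker-Planck equation whose drift is monotone, and uniformly so outside a ball, has a spectral gap in Wasserstein distance. Their result rests on a functional inequality, called $WJ$, between the distance and its dissipation. We give a one-page proof of this inequality, with an explicit constant in which the dimension does not appear. The point is that only the contracting part of the optimal map has to be controlled, and that this can be done on each coordinate line separately. We also compute the dissipation by a direct coupling argument, valid for every initial datum with a second moment.
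\end{abstract}

\section*{Introduction}

This note deals with the long time behaviour of probability solutions to
\begin{equation}\label{eq:FP}
\partial_t\mu_t=\nabla\cdot(\nabla\mu_t+\mu_tA),\qquad t>0,\ x\in\rr^n,
\end{equation}
for a vector field $A$ which need not be a gradient. Given a stationary probability solution $\nu=e^{-V}dx$, one looks for a constant $C>0$ such that all solutions satisfy
\begin{equation}\label{eq:decay}
W_2(\mu_t,\nu)\leq e^{-Ct}\,W_2(\mu_0,\nu),\qquad t\geq0,
\end{equation}
where $W_2$ is the quadratic Wasserstein distance.

The classical case is when the symmetric part $\nabla^SA$ of the Jacobian matrix of $A$ is at least $C\,\Id$ everywhere. Two trajectories of the associated diffusion, driven by the same noise, then approach each other at rate $C$. So~\eqref{eq:decay} holds, even with an arbitrary solution in place of $\nu$, and this stronger property characterizes the bound on $\nabla^SA$ (see~\cite{vRS}). The argument gives no rate for $A=\nabla|x|^4$, since it draws nothing from the diffusion term.

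F.~Bolley, I.~Gentil and A.~Guillin~\cite{BGG} proved that~\eqref{eq:decay} persists under the weaker assumption that, for some $K>0$ and $R\geq0$,
\begin{equation}\label{eq:hyp}
\nabla^SA(x)\geq0\quad\text{for all }x,\qquad\quad\nabla^SA(x)\geq K\,\Id\quad\text{for }|x|\geq R.
\end{equation}
The diffusion term had earlier been exploited in dimension one in~\cite{CDT}. If $\nabla\phi$ is the optimal map from $\nu$ to $\mu_t$, this term contributes to the dissipation of the distance through the integral of
$$
D_\phi=\mathrm{trace}\big(\nabla^2\phi+(\nabla^2\phi)^{-1}\big)-2n .
$$
The main result of~\cite{BGG}, Proposition~3.4 there, is the $WJ$ inequality: under~\eqref{eq:hyp} the total dissipation dominates $W_2^2(\mu_t,\nu)$, with a constant which depends on $V$ only through its extrema on the ball of radius $3R$.

One would like to derive this from a Poincar\'e inequality for the displacement $u=\nabla\phi-x$. But $D_\phi$ is only linear in the large eigenvalues of $\nabla^2\phi$, so it does not dominate $|\nabla u|^2$. To get around this, the proof in~\cite{BGG} isolates the set where both $x$ and $\nabla\phi(x)$ are bounded, passes to polar coordinates, selects on each ray a point of least displacement, and applies a weighted Cauchy-Schwarz inequality to a factorization of $\nabla^2\phi-\Id$. The factorization is used again in~\cite{BGG2}. We know of no other proof covering all drifts~\eqref{eq:hyp}. The route through Talagrand's inequality in~\cite[Prop.~2.5]{BGG} restricts the non-gradient part of $A$. The results of~\cite{Eb,Mo,Lu} compare any two solutions and allow non-monotone drifts, but they carry a multiplicative constant, which is absent from~\eqref{eq:decay}.

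\bigskip

Our purpose is to show that the large eigenvalues can simply be ignored. A function on an interval is bounded by its two end values and by the \emph{negative part} of its derivative. We apply this to the $i$-th component of $u$ on the lines parallel to the $i$-th axis, and the only quantity that appears is
$$
\sum_{i=1}^n(\partial_iu_i)_-^2,\qquad\text{where }z_-=\max(-z,0).
$$
This is at most $D_\phi$ at every point. No bound on $\nabla\phi$, selection of points or matrix factorization is needed. For $R>0$ we obtain the $WJ$ inequality, and then~\eqref{eq:decay}, with
\begin{equation}\label{eq:C3R}
C=e^{-\omega}\min\Big\{\frac K{27},\frac1{48R^2}\Big\},\qquad\omega=\sup_{|x|<3R}V-\inf_{|x|<3R}V.
\end{equation}

To make the note self-contained we also prove the dissipation estimate which leads from $WJ$ to~\eqref{eq:decay}. In~\cite{BGG} it comes from the differentiation of $W_2$ along absolutely continuous curves~\cite{AGS} and from a weak integration by parts~\cite{Li}, under the conditions $\int|A-\nabla V|^4d\nu<\infty$ and $\int\mu_0^2\,e^Vdx<\infty$. We use It\^o's formula instead, and need neither condition.

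Section~\ref{sec:frame} fixes the notation and lists the standard facts we rely on. The dissipation estimate is in Section~\ref{sec:conv}. The $WJ$ inequality is stated and proved in Section~\ref{sec:wj}, and its proof is independent of Section~\ref{sec:conv}.

\section{Framework}\label{sec:frame}

We write $\cB_r$ for the open ball of center $0$ and radius $r$. Throughout, $A$ is a $\mathcal C^1$ monotone vector field on $\rr^n$, which means that $\nabla^SA\geq0$, or equivalently that
$$
M(x,y):=(A(y)-A(x))\cdot(y-x)\geq0,\qquad x,y\in\rr^n.
$$
Let $\cP_2(\rr^n)$ be the set of probability measures with a finite second moment. On this set, $W_2^2(\nu,\mu)$ is the infimum of $\dE|X-Y|^2$ over the couplings $(X,Y)$ of $\nu$ and $\mu$. Let $\cP_{2,c}(\rr^n)$ consist of the measures in $\cP_2(\rr^n)$ with a positive density of class $\mathcal C^{0,\beta}_{\rm loc}$ for some $\beta\in(0,1)$. It contains the class of the same name in~\cite{BGG}, where the densities are $\mathcal C^1$.

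\medskip

Since $x\cdot A(x)\geq x\cdot A(0)$, the equation
\begin{equation}\label{eq:sde}
dY_t=\sqrt2\,dB_t-A(Y_t)\,dt,
\end{equation}
with $(B_t)$ a Brownian motion, has a unique strong solution, which does not explode. The law $\mu_t$ of $Y_t$ is the only probability solution to~\eqref{eq:FP} starting from the law $\mu_0$ of $Y_0$ (see~\cite[Chap.~9]{BKRS}). In particular a stationary solution to~\eqref{eq:FP} is invariant for~\eqref{eq:sde}. For $t>0$ the measure $\mu_t$ has a positive density of class $\mathcal C^{0,\beta}_{\rm loc}$ (see~\cite{BKR,BRS}); such regularity is a standing assumption in~\cite{BGG}.

\medskip

Let $\nu,\mu\in\cP_{2,c}(\rr^n)$. By Brenier's theorem~\cite[Th.~2.12]{Vi} they have a unique optimal coupling. It is the law of $(x,\nabla\phi(x))$ under $\nu$, for a convex function $\phi$, and we write $\nabla\phi\#\nu=\mu$. By Caffarelli's regularity theory, in the form given in~\cite[Th.~1]{CF}, $\nabla\phi$ is a $\mathcal C^1$ diffeomorphism of $\rr^n$. Its inverse is $\nabla\phi^*$, where $\phi^*$ is the Legendre transform of $\phi$. Thus $\phi$ and $\phi^*$ are $\mathcal C^2$, the matrix $\nabla^2\phi$ is positive definite, and
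$$
D_\phi(x)=\Delta\phi(x)+\Delta\phi^*(\nabla\phi(x))-2n .
$$
This is non-negative, being the sum of $(\lambda-1)^2/\lambda$ over the eigenvalues $\lambda$ of $\nabla^2\phi(x)$. Following~\cite{BGG} we set
$$
J(\mu|(\nu,A))=\int\big[D_\phi(x)+M(x,\nabla\phi(x))\big]\,d\nu(x)\ \in[0,+\infty].
$$

\section{Convergence in Wasserstein distance}\label{sec:conv}

We first show that $J$ bounds the dissipation of the distance from below. The idea of freezing the optimal potentials at time $t$ and looking backward in time is taken from~\cite[Th.~4.1]{AGS2}, as recalled in~\cite{BGG}; related duality arguments are in~\cite{NPS,ACJ}. We combine it with the classical synchronous coupling. All the terms then have a sign, so a single cut-off settles the questions of integrability.

\begin{ethm}\label{thm:diss}
Let $\nu\in\cP_{2,c}(\rr^n)$ be a stationary solution to~\eqref{eq:FP}, and $(\mu_t)$ the solution starting from $\mu_0\in\cP_2(\rr^n)$. Then $w(t)=W_2^2(\mu_t,\nu)$ is continuous on $[0,\infty)$, and for every $t>0$
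$$
\limsup_{h\to0^+}\frac{w(t)-w(t-h)}h\leq-2\,J(\mu_t|(\nu,A)).
$$
\end{ethm}

\begin{eproof}
Two solutions $X,Y$ to~\eqref{eq:sde} driven by the same Brownian motion satisfy
\begin{equation}\label{eq:sync}
\frac d{ds}|X_s-Y_s|^2=-2M(X_s,Y_s)\leq0,
\end{equation}
and the pair has generator $\cL=\sum_i(\partial_{x_i}+\partial_{y_i})^2-A(x)\cdot\nabla_x-A(y)\cdot\nabla_y$. Take first $X_0$ of law $\nu$ and $Y_0$ of law $\mu_0$. Then $|Y_s|\leq|X_s|+|X_0-Y_0|$, where $X_s$ has law $\nu$, so the variables $|Y_s|^2$ are uniformly integrable. As the paths are continuous, $s\mapsto Y_s$ is continuous in $L^2$. Hence $s\mapsto\mu_s$ is a continuous curve in $\cP_2(\rr^n)$, and $w$ is continuous.

\medskip

{\bf 1.} Fix $t>0$, write $\mu_t=\nabla\phi\#\nu$, and let
$$
G(x,y)=\phi(x)+\phi^*(y)-x\cdot y .
$$
This $\mathcal C^2$ function is non-negative, and vanishes together with its gradient on the graph of $\nabla\phi$. We have $\phi\in L^1(\nu)$ and $\phi^*\in L^1(\mu_t)$, because both functions have affine minorants and $\phi+\phi^*(\nabla\phi)=x\cdot\nabla\phi\in L^1(\nu)$. Now $|x-y|^2-2G(x,y)$ is a function of $x$ plus a function of $y$, so it has the same mean under all couplings $(X,Y)$ of $\nu$ and $\mu_t$. Computing this mean under the optimal one gives
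\begin{equation}\label{eq:gap}
w(t)=\dE|X-Y|^2-2\,\dE\,G(X,Y).
\end{equation}

{\bf 2.} For $0<h<t$, start the pair $(X_s,Y_s)$ at time $t-h$ from an optimal coupling of $\nu$ and $\mu_{t-h}$. Let $\chi:\rr^{2n}\to[0,1]$ be smooth with compact support. By~\eqref{eq:sync}, and by It\^o's formula for the non-negative function $\chi G$,
\begin{align*}
\dE|X_t-Y_t|^2&\leq w(t-h)-2\int_{t-h}^t\dE\,(\chi M)(X_s,Y_s)\,ds,\\
\dE\,G(X_t,Y_t)&\geq\dE\,(\chi G)(X_t,Y_t)\geq\int_{t-h}^t\dE\,\cL(\chi G)(X_s,Y_s)\,ds.
\end{align*}
The function $\Phi=\chi M+\cL(\chi G)$ is continuous with compact support, and~\eqref{eq:gap} applied to $(X_t,Y_t)$ yields
$$
w(t)-w(t-h)\leq-2\int_{t-h}^t\dE\,\Phi(X_s,Y_s)\,ds.
$$

{\bf 3.} Let $h\to0$, with $s\in[t-h,t]$ arbitrary. The law of $(X_s,Y_s)$ has marginals $\nu$ and $\mu_s\to\mu_t$, and its cost is at most $w(t-h)\to w(t)$. These laws are therefore tight, and each limit point is an optimal coupling of $\nu$ and $\mu_t$. By uniqueness of this coupling, $\dE\,\Phi(X_s,Y_s)$ tends to $\int\Phi(x,\nabla\phi(x))\,d\nu$, uniformly in $s$. On the graph of $\nabla\phi$, where $G$ and $\nabla G$ vanish,
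$$
\cL(\chi G)=\chi\sum_i(\partial_{x_i}+\partial_{y_i})^2G=\chi\,\big(\Delta\phi(x)+\Delta\phi^*(y)-2n\big)=\chi\,D_\phi(x).
$$
The upper limit in the statement is thus at most $-2\int\chi(x,\nabla\phi)\,[D_\phi+M(x,\nabla\phi)]\,d\nu$. It remains to let $\chi$ increase to $1$, by monotone convergence.
\end{eproof}

\begin{ecor}\label{cor:conv}
In the setting of Theorem~\ref{thm:diss}, suppose that for some $C>0$
\begin{equation}\label{eq:WJ}
C\,W_2^2(\nu,\mu)\leq J(\mu|(\nu,A))\qquad\text{for all }\mu\in\cP_{2,c}(\rr^n).
\end{equation}
Then~\eqref{eq:decay} holds for every $\mu_0\in\cP_2(\rr^n)$.
\end{ecor}

\begin{eproof}
The function $e^{2Ct}w(t)$ is continuous on $[0,\infty)$, and its upper left derivative is non-positive at every $t>0$. Hence it is non-increasing.
\end{eproof}

\section{The $WJ$ inequality}\label{sec:wj}

\subsection{Definition and sufficient condition}

\begin{edefi}[\cite{BGG}]
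For $\nu\in\cP_{2,c}(\rr^n)$, stationary or not, property~\eqref{eq:WJ} is called the $WJ(C)$ inequality for the couple $(\nu,A)$.
\end{edefi}

Here is the criterion of Bolley, Gentil and Guillin. We state it with the refinements of~\cite[Rem.~3.5]{BGG}: the potential only has to be bounded on a ball, whose radius may be any number larger than $R$.

\begin{ethm}\label{thm:main}
Let $A$ be a $\mathcal C^1$ vector field satisfying~\eqref{eq:hyp}, and let $\delta>0$. Let $\nu=e^{-V}dx$ be a probability measure such that $\omega=\sup_{\cB_{R+2\delta}}V-\inf_{\cB_{R+2\delta}}V$ is finite, and set
$$
C=e^{-\omega}\min\Big\{\frac{K\delta^2}{(2R+\delta)(4R+5\delta)},\ \frac1{8(R+\delta)(R+2\delta)}\Big\}.
$$
Then every $\mathcal C^2$ function $\phi$ on $\rr^n$ with positive definite Hessian satisfies
\begin{equation}\label{eq:main}
C\int|\nabla\phi(x)-x|^2\,d\nu(x)\leq\int\big[D_\phi(x)+M(x,\nabla\phi(x))\big]\,d\nu(x).
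\end{equation}
In particular, if $\nu\in\cP_{2,c}(\rr^n)$ then $(\nu,A)$ satisfies $WJ(C)$. If moreover $\nu$ is stationary for~\eqref{eq:FP}, then~\eqref{eq:decay} holds for every $\mu_0\in\cP_2(\rr^n)$.
\end{ethm}

\begin{erem}
For $R>0$ the choice $\delta=R$ gives~\eqref{eq:C3R}. For $R=0$ one has $M(x,y)\geq K|x-y|^2$ everywhere, so~\eqref{eq:main} also holds with $C=K$, whatever $V$ is.
\end{erem}

As an example, let $A(x)=\nabla|x|^4+Sx$ with $S$ an antisymmetric matrix. The probability measure proportional to $e^{-|x|^4}$ is stationary, and $\nabla^SA(x)\geq4|x|^2\,\Id$. With $R=\delta=1/3$ we have $K=4/9$ and $\omega=1$. So~\eqref{eq:decay} holds with $C=4/(243\,e)$, for every $S$ and in every dimension.

\subsection{Proof of Theorem~\ref{thm:main}}

The following lemma is the textbook proof of Poincar\'e's inequality by integration along lines, carried out with one-sided bounds.

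\begin{elem}\label{lem:lines}
Let $a,\delta>0$ and $b=a+\delta$. Every $\mathcal C^1$ map $u:\rr^n\to\rr^n$ satisfies
$$
\int_{\cB_a}|u|^2\,dx\leq\frac{4a}\delta\int_{\cB_b\setminus\cB_a}|u|^2\,dx+8ab\int_{\cB_b}\sum_{i=1}^n(\partial_iu_i)_-^2\,dx.
$$
\end{elem}

\begin{eproof}
Fix a coordinate vector $e_i$ and a point $z\perp e_i$ with $|z|<a$, and let $v(s)=u_i(z+se_i)$. The point $z+se_i$ lies in $\cB_a$ exactly when $|s|<\ell$, for some $\ell\leq a$, and it lies in $\cB_b$ when $|s|<\ell+\delta$. For $|s|<\ell<r<\ell+\delta$, integrating $v'\geq-(v')_-$ over $[-r,s]$ and over $[s,r]$ gives
$$
v(-r)-\int_{-r}^r(v')_-\ \leq\ v(s)\ \leq\ v(r)+\int_{-r}^r(v')_-\,.
$$
Since $r<b$, the Cauchy-Schwarz inequality leads to
$$
v(s)^2\leq2v(-r)^2+2v(r)^2+4b\int_{-\ell-\delta}^{\ell+\delta}(v')_-^2\,.
$$
Integrating in $s$ and averaging in $r$,
$$
\int_{|s|<\ell}v^2\leq\frac{4a}\delta\int_{\ell<|s|<\ell+\delta}v^2+8ab\int_{|s|<\ell+\delta}(v')_-^2\,.
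$$
Now integrate in $z$ and sum over $i$.
\end{eproof}

We apply the lemma to $u=\nabla\phi-x$, with $a=R+\delta$ and $b=R+2\delta$. Each of the two terms on its right-hand side is controlled by a pointwise bound.

\medskip

{\bf 1.} {\it The diffusion term.} Let $H=\nabla^2\phi(x)$, so that $\partial_iu_i=H_{ii}-1$. The Cauchy-Schwarz inequality gives $H_{ii}\,(H^{-1})_{ii}\geq1$, a fact also used in~\cite{BGG} for tensorization. Hence
\begin{equation}\label{eq:D}
D_\phi\geq\sum_{i=1}^n\Big(H_{ii}+\frac1{H_{ii}}-2\Big)=\sum_{i=1}^n\frac{(H_{ii}-1)^2}{H_{ii}}\geq\sum_{i=1}^n(\partial_iu_i)_-^2\,.
\end{equation}
The last step holds because only the indices with $H_{ii}<1$ contribute to the last sum.

\medskip

{\bf 2.} {\it The drift term} (compare~\cite[Lem.~3.12]{BGG}). Let $|x|\geq a$ and $y\in\rr^n$. If the segment from $x$ to $y$ meets $\cB_R$, it first covers a distance at least $\delta$ outside this ball, and its part inside has length at most $2R$. In all cases, a proportion at least $\delta/(2R+\delta)$ of the segment lies outside $\cB_R$. By~\eqref{eq:hyp},
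\begin{equation}\label{eq:M}
M(x,y)=\int_0^1(y-x)\cdot\nabla^SA\big(x+s(y-x)\big)(y-x)\,ds\geq\frac{K\delta}{2R+\delta}\,|y-x|^2.
\end{equation}

{\bf 3.} On $\cB_b$, any two values of $e^{-V}$ have ratio at most $e^\omega$. So Lemma~\ref{lem:lines} and~\eqref{eq:D} give
$$
\int_{\cB_a}|u|^2\,d\nu\leq e^\omega\Big[\frac{4a}\delta\int_{|x|\geq a}|u|^2\,d\nu+8ab\int D_\phi\,d\nu\Big].
$$
We add $\int_{|x|\geq a}|u|^2d\nu$ to both sides, and use~\eqref{eq:M} with $y=\nabla\phi(x)$ together with $M\geq0$:
$$
\int|u|^2\,d\nu\leq e^\omega\Big[\frac{(4a+\delta)(2R+\delta)}{K\delta^2}\int M(x,\nabla\phi(x))\,d\nu+8ab\int D_\phi\,d\nu\Big].
$$
Since $4a+\delta=4R+5\delta$, this proves~\eqref{eq:main}. When $\nabla\phi$ is the optimal map from $\nu$ to $\mu$, inequality~\eqref{eq:main} is~\eqref{eq:WJ}, and the last assertion of the theorem follows from Corollary~\ref{cor:conv}.~$\rhd$

\begin{thebibliography}{99}

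\bibitem{ACJ} A.~Alfonsi, J.~Corbetta and B.~Jourdain. Evolution of the Wasserstein distance between the marginals of two Markov processes. arXiv:1606.02994.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. {\it Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, Basel, 2008.

\bibitem{AGS2} L.~Ambrosio, N.~Gigli and G.~Savar\'e. Metric measure spaces with Riemannian Ricci curvature bounded from below. {\it Duke Math. J.} 163, 2014.

\bibitem{BKR} V.~I.~Bogachev, N.~V.~Krylov and M.~R\"ockner. On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions. {\it Comm. Partial Differential Equations} 26, 2001.

\bibitem{BKRS} V.~I.~Bogachev, N.~V.~Krylov, M.~R\"ockner and S.~V.~Shaposhnikov. {\it Fokker-Planck-Kolmogorov equations}. Amer. Math. Soc., Providence, 2015.

\bibitem{BRS} V.~I.~Bogachev, M.~R\"ockner and S.~V.~Shaposhnikov. Positive densities of transition probabilities of diffusion processes. {\it Teor. Veroyatn. Primen.} 53, 2008.

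\bibitem{BGG} F.~Bolley, I.~Gentil and A.~Guillin. Convergence to equilibrium in Wasserstein distance for Fokker-Planck equations. {\it J. Funct. Anal.} 263, 2012. arXiv:1110.3606. Statements are numbered as in the version of July 6, 2012.

\bibitem{BGG2} F.~Bolley, I.~Gentil and A.~Guillin. Uniform convergence to equilibrium for granular media. {\it Arch. Ration. Mech. Anal.} 208, 2013. arXiv:1204.4138.

\bibitem{CDT} J.~A.~Carrillo, M.~Di Francesco and G.~Toscani. Strict contractivity of the 2-Wasserstein distance for the porous medium equation by mass-centering. {\it Proc. Amer. Math. Soc.} 135, 2007.

\bibitem{CF} D.~Cordero-Erausquin and A.~Figalli. Regularity of monotone transport maps between unbounded domains. {\it Discrete Contin. Dyn. Syst.} 39, 2019. arXiv:1902.07621.

\bibitem{Eb} A.~Eberle. Reflection couplings and contraction rates for diffusions. {\it Probab. Theory Related Fields} 166, 2016.

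\bibitem{Li} S.~Lisini. Nonlinear diffusion equations with variable coefficients as gradient flows in Wasserstein spaces. {\it ESAIM Control Optim. Calc. Var.} 15, 2009.

\bibitem{Lu} Y.~Lu. Uniform functional inequalities, Wasserstein and entropic contraction for Langevin diffusion without global dissipativity. arXiv:2612.47142.

\bibitem{Mo} P.~Monmarch\'e. Wasserstein contraction and Poincar\'e inequalities for elliptic diffusions with high diffusivity. {\it Ann. H. Lebesgue} 6, 2023.

\bibitem{NPS} L.~Natile, M.~A.~Peletier and G.~Savar\'e. Contraction of general transportation costs along solutions to Fokker-Planck equations with monotone drifts. {\it J. Math. Pures Appl.} 95, 2011. arXiv:1002.0088.

\bibitem{vRS} M.-K.~von Renesse and K.-T.~Sturm. Transport inequalities, gradient estimates, entropy, and Ricci curvature. {\it Comm. Pure Appl. Math.} 58, 2005.

\bibitem{Vi} C.~Villani. {\it Topics in optimal transportation}. Amer. Math. Soc., Providence, 2003.

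\end{thebibliography}

\end{document}
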